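# Small bundle gerbes: classification, and the image and kernel of the index map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathai and Melrose proved that the index map of a small bundle gerbe is the push-forward to twisted K-theory. They left open which twists admit a small gerbe. We show that a class in $H^3(M;\mathbb Z)$ does so exactly when a nonzero multiple of it is a cup product of classes of degrees one and two with coefficients in dual local systems of lattices. For every such twist we then strengthen the index theorem: we construct a single small gerbe whose index map is split surjective, and we determine the kernel. We also show that their existence theorem for aspherical 3-manifolds fails in every higher dimension.

## 1. Known and new results

Throughout, $M$ is a compact connected smooth $n$-manifold, possibly with boundary. A *small gerbe* $(F,J)$ consists of a smooth bundle $\phi:F\to M$ with nonempty closed fibre $Z$, and a line bundle $J$ on $F^{[2]}=F\times_MF$ with an associative product $J(z,z')\otimes J(z',z'')\cong J(z,z'')$.

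Call $\delta\in H^3(M;\mathbb Z)$ *small* if it is the Dixmier–Douady class of a small gerbe. A given $F$ carries a gerbe of class $\delta$ if and only if $\phi^*\delta=0$ [KM, MM]. In particular, one may always take $F$ connected.

The $J$-twisted smoothing operators complete to a bundle $\mathcal A_J$ of algebras of compact operators. We identify its stabilization with a fixed stable bundle $\mathcal A$ of class $\delta$. Put
$$S^*(F)=K^*(T^*_{\rm fib}F;\phi^*\mathcal A),$$
with compact supports. The gerbe identifies $S^*(F)$ with the *untwisted* symbol group $K^*(T^*_{\rm fib}F)$.

### Previous results

The main theorem of Mathai and Melrose is the following. We use it as an input.

**Index theorem** [MM]. *The analytic index $\operatorname{ind}_F:K^*(T^*_{\rm fib}F)\cong S^*(F)\to K^*(M;\mathcal A)$ of a small gerbe equals the topological push-forward.*

The torsion and decomposable cases are due to Mathai, Melrose and Singer [MMS1, MMS2]. Carrillo Rouse and Wang [CW] proved the equality of analytic and topological indices for arbitrary twists, even on foliations, with twisted symbols. These theorems do not say which twisted classes are indices of untwisted symbols. Khorami [Kh] expressed twisted K-homology as a quotient of the untwisted K-homology of the associated $\mathbb{CP}^\infty$-bundle, whose fibres are infinite-dimensional.

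The following classes were known to be small:

- torsion classes (Serre, see [Gr]);
- products of integral classes of degrees one and two [MMS2];
- classes that become such products on a finite cover, and all classes on closed oriented aspherical 3-manifolds and their connected sums [MM].

In the other direction, small classes on simply connected manifolds are torsion (Murray and Stevenson [MuS]). Roberts [Ro] gave further obstructions for lifting gerbes. The determination of all small classes is explicitly left open in [MM].

### New results

A *lattice system* is a local system of finitely generated free abelian groups. An invariant vector $v$ of a local system $B$ defines a coefficient map, which we write $x\mapsto x\otimes v$.

**Theorem A (classification).** *For $\delta\in H^3(M;\mathbb Z)$ the following are equivalent.*

1. *$\delta$ is small.*
2. *$\delta$ vanishes rationally on the total space of some fibration over $M$ whose fibre is nonempty and has finitely generated total integral homology.*
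3. *There are a lattice system $B$ and an invariant vector $v\ne0$ of $B$ such that $\delta\otimes v\in H^3(M;B)$ is torsion.*
4. *There are an integer $m\geq1$, a lattice system $L$, and classes $a\in H^1(M;L^*)$, $b\in H^2(M;L)$ such that $m\delta=\langle a\cup b\rangle$. Here $\langle\ \rangle$ is induced by evaluation $L^*\otimes L\to\mathbb Z$.*

*When these hold, the fibre of the gerbe can be taken to be a bundle of complex projective spaces over a torus.*

For a small gerbe, let $\widetilde Z\to Z$ be the circle bundle of $J|_{Z\times\{z_0\}}$. Call the gerbe *$k$-universal* if $\widetilde Z$ is $k$-connected. Every small gerbe is $(-1)$-universal.

**Theorem B (image and kernel of the index).** *Let $\delta$ be small.*

**(a)** *For every $k$ there is a $k$-universal small gerbe of class $\delta$. Its vertical tangent bundle can be taken stably trivial and of even rank.*

**(b)** *The index map of every $(n-1)$-universal small gerbe is surjective in both degrees. For an $(n+1)$-universal gerbe it is split surjective. For no even $n\ge2$ can the bound $n-1$ be lowered.*

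**(c)** *Let $F$ carry a small gerbe of class $\delta$, and embed $F$ over $M$ in $M\times\mathbb R^N$. Let $F'$ carry an $(n+N)$-universal gerbe of class $\delta$. Let $p_!,p'_!$ be the push-forwards from $S^*(F\times_MF')$ to $S^*(F)$ and $S^*(F')$. Then*
$$\ker(\operatorname{ind}_F)=p_!(\ker p'_!).$$
*In particular, if $F$ is $(n-1)$-universal, the analytic index induces an isomorphism*
$$K^*(T^*_{\rm fib}F)\big/p_!(\ker p'_!)\ \cong\ K^*(M;\mathcal A).$$

All three symbol groups in (c) are untwisted K-groups of finite-dimensional manifolds.

The vertical tangent bundle in (a) is spin. By the Thom isomorphism, every symbol is therefore the product of the Dirac symbol with a class in $K^*(F)$. This gives the following.

**Corollary.** *If $\delta$ satisfies condition 4 of Theorem A, there is a single projective family of spin Dirac operators, on a compact bundle $F\to M$, whose coupled index $K^*(F)\to K^*(M;\mathcal A)$ is split surjective.*

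The usual proof that a push-forward is onto applies the projection formula to a symbol of ordinary index $1$. That argument is unavailable for non-torsion $\delta$. Indeed, $\phi^*\delta=0$ implies that $\delta$ annihilates every fibre integral, so every ordinary families index on $F$ has rank zero.

**Theorem C.**

**(a)** *Every integral 3-class on a closed nilmanifold is small. There is a 5-dimensional nilmanifold with $b_3=5$ on every finite cover of which all products $H^1\times H^2\to H^3$ vanish rationally.*

**(b)** *In every dimension $n\geq4$ there is a closed oriented aspherical smooth manifold with an integral 3-class that is not small.*

Thus finite covers do not account for all small classes, and the dimension in the existence theorem of [MM] is sharp.

## 2. Proof of Theorem A

Write $\pi=\pi_1M$ and $B_{\mathbb Q}=B\otimes\mathbb Q$. Since $M$ is compact, $H^*(M;B_{\mathbb Q})=H^*(M;B)\otimes\mathbb Q$.

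**Lemma 2.1.** *Let $V$ be a lattice system and $x\in H^1(M;V_{\mathbb Q})$. There are a lattice system $U$ and an invariant vector $u\neq0$ of $U$ such that $x\otimes u=0$ in $H^1(M;V_{\mathbb Q}\otimes U)$.*

*Proof.* After scaling, $x$ comes from $H^1(M;V)=\operatorname{Ext}^1_{\mathbb Z\pi}(\mathbb Z,V)$. It is therefore the class of an extension
$$0\to V\to W\xrightarrow{u}\mathbb Z\to0 .$$
Take $U=W^*$, with invariant vector $u$. In $H^1(M;V\otimes W^*)=\operatorname{Ext}^1_{\mathbb Z\pi}(W,V)$, the class $x\otimes u$ is the pull-back of this extension along $u$. The diagonal $W\to W\times_{\mathbb Z}W$ splits that pull-back. ∎

**1 ⇒ 2.** The class of a gerbe on $F$ vanishes on $F$.

**2 ⇒ 3.** We start with the Leibniz-rule argument behind the simply connected case [GLSW, MuS]. Lemma 2.1 then removes the term caused by the fundamental group.

Let $\phi:F\to M$ be the fibration and $Z$ its fibre. Let $V^q$ be the lattice system $H^q(Z;\mathbb Z)/\text{torsion}$. The rational Serre spectral sequence is multiplicative and has
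$$E_2^{p,q}=H^p(M;V^q_{\mathbb Q}).$$
The fibre need not be connected.

Since $\phi^*\delta=0$ rationally, $\delta\otimes1\in E_2^{3,0}$ dies. Only $d_2$ and $d_3$ can hit this position. Hence
$$[\delta\otimes 1]=d_3\omega\quad\text{in }E_3^{3,0}$$
for some $\omega\in E_3^{0,2}\subset H^2(Z;\mathbb Q)^\pi$, possibly zero.

Let $k\ge0$ be maximal with $\omega^k\neq0$, where $\omega^0=1$. It exists because $H^*(Z;\mathbb Q)$ is finite-dimensional. Then
$$0=d_3(\omega^{k+1})=(k+1)[\delta\otimes\omega^k]\quad\text{in }E_3^{3,2k}.$$
Therefore $\delta\otimes\omega^k=d_2x$ for some $x\in H^1(M;V^{2k+1}_{\mathbb Q})$.

Choose $(U,u)$ for $x$ by Lemma 2.1. The coefficient map $u:\mathbb Q\to\phi^*U_{\mathbb Q}$ induces a map of Serre spectral sequences. The target has $E_2^{p,q}=H^p(M;V^q_{\mathbb Q}\otimes U)$, and on $E_2$ the map is $y\mapsto y\otimes u$. Consequently
$$\delta\otimes(\omega^k\otimes u)=d_2(x\otimes u)=0 .$$
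Take $B=V^{2k}\otimes U$, and let $v$ be a nonzero multiple of $\omega^k\otimes u$ lying in $B$.

**3 ⇒ 4.** We may take $v$ primitive, so that $L=B/\mathbb Zv$ is a lattice system. Choose $m\ge 1$ with $m\delta\otimes v=0$. The long exact sequence of $0\to\mathbb Z\to B\to L\to0$ gives $m\delta=\partial b$ for some $b\in H^2(M;L)$. Up to sign, $\partial$ is cup product with the extension class $a\in H^1(M;L^*)$, followed by evaluation.

**4 ⇒ 1.** Let $\mathcal T$ be the sheaf of smooth sections of the flat bundle of tori $(L\otimes\mathbb R)/L$. The sheaf of smooth sections of $L\otimes\mathbb R$ is fine, so $H^1(M;\mathcal T)\cong H^2(M;L)$. Thus $b$ classifies a torsor $\psi:T\to M$, which is a smooth torus bundle.

The pull-back of a torsor to itself has a section. Hence $\psi^*b=0$, and so $m\psi^*\delta=0$.

By Serre's theorem [Gr, Théorème 1.6], every torsion class in $H^3$ of a finite complex is the Dixmier–Douady class of a $PU(r)$-bundle. Choose a smooth such bundle on $T$ for $\psi^*\delta$, and let $F\to T$ be the associated $\mathbb{CP}^{r-1}$-bundle. Over $F$ the structure group reduces to the stabilizer of a line. This stabilizer is isomorphic to $U(r-1)$ and lifts to $U(r)$. So $\delta$ vanishes on $F$, and $\delta$ is small. ∎

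## 3. Universal gerbes: proof of Theorem B(a)

We may assume in the construction that $M$ is closed. Otherwise $M$ is a retract of its double. The class pulled back to the double is small by Theorem A, and a gerbe constructed there restricts to $M$.

Take $\mathcal A$ to be associated with a smooth principal $PU(\mathcal H)$-bundle, where $\mathcal H$ is a separable infinite-dimensional Hilbert space. Let $P\subset\mathcal A$ be the bundle of rank-one orthogonal projections. Its fibre is $\mathbb P(\mathcal H)\simeq\mathbb{CP}^\infty$.

A *pair* $(F,\tau)$ is a smooth bundle $F\to M$ with nonempty closed fibre $Z$, together with a continuous map $\tau:F\to P$ over $M$. Identify a fibre of $\mathcal A$ with $\mathbb K(\mathcal H)$ and put
$$\widetilde Z_\tau=\{(z,\xi)\in Z\times\mathcal H:\ \|\xi\|=1,\ \tau(z)\xi=\xi\}.$$
The unit sphere of $\mathcal H$ is contractible, so $\widetilde Z_\tau$ is the homotopy fibre of $\tau:Z\to\mathbb P(\mathcal H)$.

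The next lemma holds whether or not $M$ has boundary.

**Lemma 3.1.** *Every small gerbe $(F,J)$ of class $\delta$ gives a pair $(F,\tau)$ with $\widetilde Z_\tau\cong\widetilde Z$. Conversely, every pair gives a small gerbe of class $\delta$ with $\widetilde Z\cong\widetilde Z_\tau$.*

*Proof.* Given $J$, choose a multiplicative Hermitian metric and a fibre density. Form the Hilbert bundle over $F$ with fibres
$$\mathcal H_z=L^2\big(F_{\phi(z)};J(\cdot,z)\big)\otimes\ell^2 .$$
Convolution identifies $\mathcal A_{\phi(z)}$ with $\mathbb K(\mathcal H_z)$. The unit sphere bundle has contractible fibres, so it has a section $s$. Let $\tau(z)$ be the projection onto $s(z)$.

On one fibre, $J=\lambda\boxtimes\lambda^*$ with $\lambda=J(\cdot,z_0)$, and $\mathcal H_z=\operatorname{Hom}(\lambda_z,\mathcal H_{z_0})$. Thus $s(z)$ identifies $\lambda_z$ isometrically with the range of $\tau(z)$ in $\mathcal H_{z_0}$. This gives $\widetilde Z\cong\widetilde Z_\tau$.

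Conversely, deform $\tau$ over $M$ to a smooth map. Put $J(z,z')=\tau(z)\mathcal A_{\phi(z)}\tau(z')$, with the product of $\mathcal A$. In a local trivialization of $\mathcal A$ we have $J=\lambda\boxtimes\lambda^*$, where $\lambda$ is the range of $\tau$. Unitary lifts $g_{\alpha\beta}$ of the transition functions glue these local line bundles up to the scalar cocycle $g_{\alpha\beta}g_{\beta\gamma}g_{\gamma\alpha}$. This cocycle represents the class of both $J$ and $\mathcal A$. ∎

**Lemma 3.2.** *Suppose there is a pair with $\widetilde Z_\tau$ $k$-connected, where $k\geq-1$. Then there is a pair $(F',\tau')$ with $\widetilde Z'_{\tau'}$ $(2k+2)$-connected.*

The proof is a fibrewise form of Milnor's join construction, followed by a smoothing in the spirit of Casson and Gottlieb [CG].

*Proof.* **Step 1: the join.** Take $\tau$ smooth and let
$$C=\{(z_1,z_2,v):\ (z_1,z_2)\in F^{[2]},\ v\in\mathcal A_{\phi(z_1)},\ v^*v=\tau(z_1),\ vv^*=\tau(z_2)\}.$$
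This is a circle bundle over $F^{[2]}$, and hence a smooth bundle over $M$ with closed fibres. Let $q_1,q_2:C\to F$ be the projections. Form their double mapping cylinder
$$X=F\cup_{q_1}\big(C\times[0,\pi/2]\big)\cup_{q_2}F .$$
The formula
$$(z_1,z_2,v,t)\longmapsto\begin{pmatrix}\cos^2t\ \tau(z_1)&\cos t\sin t\ v^*\\ \cos t\sin t\ v&\sin^2t\ \tau(z_2)\end{pmatrix}$$
defines a map over $M$ from $X$ to the rank-one projections of $M_2(\mathcal A)$. By the Dixmier–Douady classification, $M_2(\mathcal A)\cong\mathcal A$. So we obtain a map $X\to P$.

The unit vectors in the range of the displayed projection are $(\cos t\,\xi_1,\sin t\,\xi_2)$, where $(z_i,\xi_i)\in\widetilde Z_\tau$ and $\xi_2=v\xi_1$. Each pair $(\xi_1,\xi_2)$ determines a unique $v$. The induced circle bundle over a fibre of $X$ is therefore the join $\widetilde Z_\tau*\widetilde Z_\tau$, which is $(2k+2)$-connected.

**Step 2: smoothing.** Put $l=2k+3$. It suffices to find a smooth bundle $F'\to M$ with closed fibres and a map $F'\to X$ over $M$ that is $l$-connected on fibres. The induced map of circle bundles is then also $l$-connected, which proves the lemma.

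Choose a vector bundle $\nu\to F$ with $T_{\rm fib}F\oplus\nu$ trivial. Choose an embedding $e:C\to\mathbb R^r$, with $r$ large. Let $\rho:E\to F$ be the sphere bundle obtained by fibrewise one-point compactification of $\nu\oplus\mathbb R^r$.

The maps $\iota_i(c)=(q_i(c),0,e(c))$ are embeddings $C\to E$ over $M$, and $\rho\iota_i=q_i$. Let $\zeta_i$ be their normal bundles. Both bundles $T_{\rm fib}C\oplus\zeta_i$ are trivial of the same rank. Hence $\zeta_1$ and $\zeta_2$ are stably isomorphic, and they are isomorphic once their rank exceeds $\dim C$. Identify both with one bundle $\zeta$.

Use fibrewise exponential maps to choose tubular neighbourhoods over $M$. Let $E_i$ be the complement in $E$ of the open tube around $\iota_i(C)$, so that $\partial E_i=S(\zeta)$. Taking $E_1$ and $E_2$ disjoint, define
$$F'=E_1\cup\big(S(\zeta)\times[0,1]\big)\cup E_2 .$$
All collars and gluing maps lie over $M$. So $F'\to M$ is a proper submersion, and hence a smooth bundle with closed fibres.

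Shrinking the tube radially gives a homotopy over $M$ from $S(\zeta)\to E_i\xrightarrow{\rho}F$ to $S(\zeta)\to C\xrightarrow{q_i}F$. These homotopies define a map of double mapping cylinders $F'\to X$ over $M$.

As $r$ grows, the dimension of the sphere fibres of $\rho$ and the rank of $\zeta$ both tend to infinity. By general position, $E_i\to F$ and $S(\zeta)\to C$ are therefore $l$-connected on the fibres over $M$ when $r$ is large. A map of double mapping cylinders induced by three $l$-connected maps is $l$-connected. ∎

Starting from any small gerbe and iterating Lemma 3.2 gives pairs of arbitrarily high connectivity. Finally, replace $F$ by the sphere bundle $S(\nu\oplus\mathbb R^{r+1})$, where $T_{\rm fib}F\oplus\nu$ is trivial and $r$ is large and of suitable parity. This retains any prescribed connectivity already achieved, and it makes the vertical tangent bundle stably trivial of even rank. Lemma 3.1 completes the proof of Theorem B(a). ∎

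## 4. A twisted Segal splitting

We work with parametrized spectra over $M$ [CJ, MaS]. All constructions are fibrewise.

Let $\mathbb S$ be the sphere spectrum over $M$. For a bundle $X\to M$, let $\mathbb S[X]$ be its suspension spectrum with disjoint base section, and let $\varepsilon_X:\mathbb S[X]\to\mathbb S$ be the projection. Write $[\mathcal X,\mathcal E]_i$ for homotopy classes of maps $\Sigma^i\mathcal X\to\mathcal E$ over $M$, and put $\Gamma_i\mathcal E=[\mathbb S,\mathcal E]_i$.

We use three standard facts.

- **(P1)** A map that is a weak equivalence on each fibre is an equivalence.
- **(P2)** Let $Y$ be a pointed fibration whose fibres have the homotopy type of finite complexes of dimension at most $d$. Suppose the fibres of $\mathcal E$ have no homotopy in degrees $\le c$. Then $[\Sigma^\infty Y,\mathcal E]_i=0$ whenever $n+d+i\le c$. This is obstruction theory.
- **(P3)** Let $F\subset M\times\mathbb R^N$ be a bundle of closed manifolds with normal bundle $\nu$ and fibrewise Thom space $F^\nu$. Then $\mathbb S[F]$ is dual to $\Sigma^{-N}\Sigma^\infty F^\nu$, and $\varepsilon_F$ is dual to the collapse $M\times S^N\to F^\nu$. This is fibrewise Atiyah duality.

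Twisted K-theory is represented by a 2-periodic parametrized spectrum $\mathcal K$, with $\Gamma_i\mathcal K=K^{-i}(M;\mathcal A)$ [AS1, MaS]. Its space $\Omega^\infty\Sigma\mathcal K$ is the bundle $\mathcal U$ of unitaries in $1+\mathcal A$. The fibre of $\mathcal U$ is weakly equivalent to $U(\infty)$ [Pa].

Define
$$j:S^1\wedge P_+\to\mathcal U,\qquad j(w,e)=1+(w-1)e\quad(|w|=1).$$
Let $\mu:\mathbb S[P]\to\mathcal K$ be the map whose suspension is adjoint to $j$.

**Proposition 4.1.** *For every pointed fibration $Y$ over $M$, the map*
$$\mu_*:[\Sigma^\infty Y,\mathbb S[P]]_i\to[\Sigma^\infty Y,\mathcal K]_i$$
*is surjective for $i\geq-1$ and split surjective for $i\ge0$.*

The untwisted statement goes back to Segal [Se]. We use Miller's stable splitting of the unitary groups [Mi], following an approach due to Crabb (compare [CJ]). We give the construction to show that it uses only the algebra bundle $\mathcal A$, and does not require a bundle of Hilbert spaces.

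*Proof.* **Step 1: $\Sigma^\infty j$ has a left inverse.** Let $q:G_r\to M$ be the bundle of rank-$r$ projections $e\in\mathcal A$. Over $G_r$ lies the bundle of matrix algebras $e\mathcal Ae=\mathfrak u\oplus\mathfrak h$, split into skew-adjoint and self-adjoint parts.

Polar decomposition identifies the open set of invertible elements with $U(e\mathcal Ae)\times\mathfrak h$. Collapsing onto this set gives a map over $G_r$,
$$S^{\mathfrak u}\wedge S^{\mathfrak h}\to U(e\mathcal Ae)_+\wedge S^{\mathfrak h}.$$
Desuspend by $S^{\mathfrak h}$ and compose with $u\mapsto u+1-e$. This gives a map $\Sigma^\infty S^{\mathfrak u}\to q^*\Sigma^\infty\mathcal U$. Its adjoint is a map over $M$,
$$\alpha_r:\Sigma^\infty G_r^{\mathfrak u}\to\Sigma^\infty\mathcal U,$$
where $G_r^{\mathfrak u}$ is the fibrewise Thom space. For $r=1$ we have $G_1^{\mathfrak u}=S^1\wedge P_+$, and we take $\alpha_1=\Sigma^\infty j$ instead.

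We claim that $\bigvee_{r\ge1}\alpha_r$ is an equivalence. By (P1), it suffices to check this on one fibre.

First replace $\mathcal H$ by $\mathbb C^D$. Filter $U(D)$ by $R_r=\{u:\operatorname{rank}(u-1)\leq r\}$. The Cayley transform identifies $R_r/R_{r-1}$ with $\operatorname{Gr}_r(\mathbb C^D)^{\mathfrak u}$.

The map $j$ is a homeomorphism onto $R_1$. For $r\geq2$, the map $\alpha_r$ lands in $\Sigma^\infty R_r$. Its composite with the quotient map to $R_r/R_{r-1}$ is induced by a self-map of the sphere bundle $S^{\mathfrak u\oplus\mathfrak h}$. On each sphere, this self-map is the collapse onto the open subset
$$\{u\in U(r):\det(u-1)\neq0\}\times\mathfrak h\ \cong\ \mathfrak u\oplus\mathfrak h .$$
It has degree $\pm1$, so the composite is an equivalence. Induction on $r$ proves the claim for $\mathbb C^D$.

The construction commutes with the inclusions $\mathbb C^D\subset\mathbb C^{D+1}\subset\mathcal H$. Letting $D\to\infty$ proves the claim. Projection onto the first wedge summand is now a left inverse of $\Sigma^\infty j$.

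**Step 2: a section.** Put $Q=\Omega^\infty\Sigma\mathbb S[P]$, and let $\hat\mu:Q\to\mathcal U$ be induced by $\mu$. The left inverse from Step 1 is adjoint to a pointed map $s:\mathcal U\to Q$. The composite $sj$ is homotopic to the unit $S^1\wedge P_+\to Q$. Hence $h=\hat\mu s$ satisfies $hj\simeq j$.

On a fibre, $H^*(U(\infty);\mathbb Z)$ is an exterior algebra with one generator in each odd degree. The map $j^*$ identifies its indecomposables with $\widetilde H^*(\Sigma\mathbb{CP}^\infty_+;\mathbb Z)$. So $h^*$ is the identity on indecomposables. It is therefore surjective, and hence bijective in each degree.

Since $U(\infty)$ is a simple space of finite type, $h$ is a weak equivalence on fibres. By (P1), $sh^{-1}$ is a pointed right homotopy inverse of $\hat\mu$.

For $i\ge-1$, the map in the proposition is $\hat\mu_*:[\Sigma^{i+1}Y,Q]\to[\Sigma^{i+1}Y,\mathcal U]$. Composition with $sh^{-1}$ is a right inverse. It is a homomorphism when $i\geq0$, because the domain $\Sigma^{i+1}Y$ is then a suspension. ∎

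## 5. Proof of Theorem B(b) and (c)

### The index as a map of spectra

Embed $F$ over $M$ in $M\times\mathbb R^N$, with normal bundle $\nu$. The space $\nu\times\mathbb R^N$ is the total space of $\nu\otimes\mathbb C$ over $T^*_{\rm fib}F$. The topological push-forward consists of the Thom isomorphism for this bundle, extension by zero to $M\times\mathbb R^{2N}$, and Bott periodicity.

By (P3) and the index theorem of [MM], we therefore have identifications
$$S^{-i}(F)\cong\Gamma_i(\mathbb S[F]\wedge\mathcal K),\qquad \operatorname{ind}_F=(\varepsilon_F\wedge1)_* .\tag{5.1}$$
In the same way, using a product embedding, the maps $p_!$ and $p'_!$ are induced on $\mathbb S[F]\wedge\mathbb S[F']\wedge\mathcal K$ by $\varepsilon_{F'}$ and $\varepsilon_F$ respectively.

**Proposition 5.1.** *Let $F$ carry a $k$-universal gerbe of class $\delta$, and let $Y$ and $d$ be as in (P2). The map*
$$(\varepsilon_F\wedge1)_*:[\Sigma^\infty Y,\mathbb S[F]\wedge\mathcal K]_i\to[\Sigma^\infty Y,\mathcal K]_i$$
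*is surjective for all $i$ if $k\geq n+d-1$. It is split surjective for all $i$ if $k\ge n+d+1$.*

*Proof.* Take $\tau:F\to P$ from Lemma 3.1. The composite
$$\kappa:\mathbb S[F]\xrightarrow{(\mathrm{id},\tau)}\mathbb S[F]\wedge\mathbb S[P]\xrightarrow{1\wedge\mu}\mathbb S[F]\wedge\mathcal K$$
satisfies $(\varepsilon_F\wedge1)\kappa=\mu\circ\mathbb S[\tau]$. The map $\varepsilon_F\wedge1$ commutes with Bott periodicity. It thus suffices to show that $\mu_*\tau_*$ is surjective, or split surjective, for two consecutive values of $i$.

On fibres, $\tau$ has $k$-connected homotopy fibre $\widetilde Z$, so it is $(k+1)$-connected. The cofibre $\mathcal C$ of $\mathbb S[\tau]$ therefore has no fibre homotopy in degrees $\leq k+1$. By (P2),
$$[\Sigma^\infty Y,\mathcal C]_i=0\qquad\text{for } i\leq k+1-n-d .$$

If $k\ge n+d-1$, then $\tau_*$ is surjective for $i=-1,0$. If $k\geq n+d+1$, it is bijective for $i=0,1$. Proposition 4.1 finishes the proof in both cases. ∎

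### Proof of (b)

Apply Proposition 5.1 with $Y=M\times S^0$ and $d=0$, and use (5.1). This gives surjectivity and the splitting.

For sharpness, let $n\geq2$ be even and take
$$M=S^n,\qquad F=S(TS^n)\times\mathbb{CP}^n,\qquad J=\mathcal O(1)\boxtimes\mathcal O(-1).$$
Here $\delta=0$, and $\widetilde Z=S^{n-1}\times S^{2n+1}$ is $(n-2)$-connected.

The Euler class of $S^n$ is nonzero, so a generator $y\in\widetilde K^0(S^n)$ pulls back to a torsion class on $F$. By the projection formula,
$$y\cdot\operatorname{ind}_F(\sigma)=\operatorname{rank}(\operatorname{ind}_F\sigma)\,y$$
is torsion for every $\sigma\in S^0(F)$. Every index thus has rank zero, and $\operatorname{ind}_F$ is not onto. ∎

### Proof of (c)

We have $\operatorname{ind}_Fp_!=\operatorname{ind}_{F'}p'_!$. This gives $p_!(\ker p'_!)\subset\ker\operatorname{ind}_F$.

For the converse, let $\mathcal I$ be the fibre of $\varepsilon_F$. Consider the commutative diagram with exact rows
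$$\begin{array}{ccccc}
\Gamma_i(\mathcal I\wedge\mathbb S[F']\wedge\mathcal K)&\longrightarrow&S^{-i}(F\times_MF')&\xrightarrow{\ p'_!\ }&S^{-i}(F')\\[2pt]
\downarrow&&\downarrow{\scriptstyle p_!}&&\downarrow{\scriptstyle\operatorname{ind}_{F'}}\\[2pt]
\Gamma_i(\mathcal I\wedge\mathcal K)&\longrightarrow&S^{-i}(F)&\xrightarrow{\operatorname{ind}_F}&K^{-i}(M;\mathcal A).
\end{array}$$

Let $Y$ be the fibrewise mapping cone of the collapse $M\times S^N\to F^\nu$. Its fibres have the homotopy type of finite complexes of dimension at most $N+1$. By (P3), $\mathcal I$ is dual to $\Sigma^{-N}\Sigma^\infty Y$. Hence
$$\Gamma_i(\mathcal I\wedge\mathcal E)=[\Sigma^\infty Y,\mathcal E]_{i-N},$$
naturally in $\mathcal E$. Proposition 5.1, applied to $F'$ with $d=N+1$, shows that the left vertical arrow is onto.

Now suppose $\operatorname{ind}_F\sigma=0$. Lift $\sigma$ to the lower left group, and then to the upper left group. The image $\theta$ of this lift in $S^{-i}(F\times_MF')$ satisfies $p'_!\theta=0$ and $p_!\theta=\sigma$. ∎

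**Example 5.2.** The standard circle-bundle gerbe of a decomposable class need not have surjective index map.

Let $M=\Sigma_2\times S^2$, where $\Sigma_2$ is a surface of genus two. Let $\delta=a\cup b$, where $0\neq a\in H^1(\Sigma_2;\mathbb Z)$ and $b$ is the Chern class of the Hopf line bundle $\lambda$. The gerbe of [MMS2] lives on $F=\Sigma_2\times S^3$. Since $\lambda$ is trivial on $F$, the class $[\lambda]-1$ annihilates every index.

In the twisted Atiyah–Hirzebruch spectral sequence of $M$, the only differential is $d_3=\pm\delta\cup$ [AS2]. Choose $x\in H^1(\Sigma_2;\mathbb Z)$ linearly independent of $a$, with $a\cup x=0$. Then $x$ survives to a class $\tilde x\in K^1(M;\mathcal A)$. The product $([\lambda]-1)\tilde x$ is detected by $b\cup x\neq0$ in $H^3(M;\mathbb Z)/\mathbb Z\delta$. So $\tilde x$ is not an index on $F$, although it is an index on every 3-universal gerbe of class $\delta$.

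## 6. Proof of Theorem C

### (a) Nilmanifolds

Let $M=\Lambda\backslash G$, with $G$ a simply connected nilpotent Lie group. By Nomizu's theorem [No], left-invariant forms compute $H^*(M;\mathbb R)$. Represent $\delta$ by a left-invariant form $\eta$.

In exponential coordinates $\eta$ is polynomial, so $\eta=d\beta$ for a polynomial 2-form $\beta$ on $G$. Write $\beta=\sum_I f_I\theta^I$ in a left-invariant coframe. The coefficients $f_I$ are polynomials.

By Mal'cev's theory, $G$ is a unipotent algebraic group over $\mathbb Q$ and $\Lambda$ is an arithmetic subgroup. The functions $1$ and $f_I$ lie in a finite-dimensional space $V$ of polynomials that is defined over $\mathbb Q$ and stable under right translation. Being arithmetic, $\Lambda$ preserves a lattice $B\subset V$ of rational vectors. After scaling, we may assume $1\in B$.

Define a $V$-valued 2-form on $G$ by
$$\tilde\beta_x=\sum_I\big(g\mapsto f_I(gx)\big)\,\theta^I_x .$$
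It is equivariant, with $\Lambda$ acting on $G$ by left translation and on $V$ by right translation of the argument. Evaluating it at $g$ gives the left translate $L_g^*\beta$. Hence $d\tilde\beta=\eta\otimes1$. Thus $\delta\otimes1$ is torsion in $H^3(M;B)$, and $\delta$ is small by Theorem A.

For the example, take the circle bundle $M\to T^4$ whose Euler class is the standard symplectic class. This is a Heisenberg nilmanifold. With rational coefficients, multiplication by the Euler class is injective on $H^0(T^4)$ and is an isomorphism $H^1(T^4)\to H^3(T^4)$.

The Gysin sequence then shows that $H^1(M)$ and $H^2(M)$ are pulled back from $T^4$, and that $H^3(T^4)\to H^3(M)$ is zero. So all products $H^1\times H^2\to H^3$ vanish, while $b_3=b_2=5$. By Nomizu's theorem, every connected finite cover has the same real cohomology ring. ∎

### (b) Aspherical manifolds with non-small classes

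Higman's group
$$\langle y_i\ (i\in\mathbb Z/4)\mid y_i^{-1}y_{i+1}y_i=y_{i+1}^2\rangle$$
has no nontrivial finite quotient, and its generators have infinite order [Hi]. Its presentation 2-complex $Y$ is aspherical [DV].

Take $T^3$ and three copies of $Y$. For $i=1,2,3$, join the $i$-th coordinate circle of $T^3$ by an annulus to the loop $y_0$ in the $i$-th copy. The resulting complex $X$ is a tree of aspherical spaces with $\pi_1$-injective edge maps, so it is aspherical. It is obtained from $T^3$ by attaching cells of dimension at most two, so $H^3(X;\mathbb Z)\cong\mathbb Z$.

The group $\pi_1X$ is generated by the three Higman groups, and so it has no nontrivial finite quotient. Hence $H^1(X;\mathbb Z)=0$. Since $GL_r(\mathbb Z)$ is residually finite, every lattice system on $X$ is trivial. It follows that $H^1(X;L^*)=0$ for every lattice system $L$.

Up to homotopy, $X$ is obtained from $T^3$ by wedging on circles and attaching 2-cells. Realize these by oriented 1-handles and 2-handles attached to one side of $T^3\times[0,1]$. This is possible because, after the 1-handles are attached, that boundary component carries the whole fundamental group, and loops in it can be represented by disjoint framed circles. We obtain a compact oriented smooth 4-manifold $W\simeq X$. By Theorem A, a generator $\delta_0$ of $H^3(W;\mathbb Z)$ is not small.

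Davis's reflection group trick [Da] states that a compact smooth aspherical manifold with boundary is a retract of a closed smooth aspherical manifold of the same dimension, which contains it as a codimension-zero submanifold. Apply this to $W$, passing to the orientation cover if necessary. We obtain a closed oriented aspherical 4-manifold $M^4$ that retracts onto $W$.

The product $M^4\times T^{n-4}$ also retracts onto $W$. Smallness is preserved by restriction, so the pull-back of $\delta_0$ to this product is not small. ∎
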